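\documentclass[10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\an}{{\rm an}}
\newcommand{\rig}{{\rm rig}}
\newcommand{\wt}{\widetilde}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
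\numberwithin{equation}{subsection}

\title{A criterion for non-archimedean analytification of algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\X$ be an algebraic space locally of finite type over a complete valued field, presented by an \'etale chart $\RR\rightrightarrows\U$. To analytify $\X$ is to form the quotient $\U^{\an}/\RR^{\an}$ as an analytic space. Over $\mathbf{C}$ this can be done exactly when $\X$ is locally separated. Over a non-archimedean field $k$, Conrad and Temkin \cite{ct} proved the implications
$$\text{separated}\ \Longrightarrow\ \text{analytifiable}\ \Longrightarrow\ \text{locally separated},$$
both for rigid spaces and for Berkovich's $k$-analytic spaces. Non-separated schemes show that the first arrow cannot be reversed, and the smooth surfaces of \cite[3.1.1]{ct} show the same for the second. The first implication comes from their main theorem: an \'etale equivalence relation $R\rightrightarrows U$ of $k$-analytic spaces has a quotient if $R\to U\times U$ is a closed immersion. For non-separated $\X$ they leave open how the two kinds of analytifiability compare. They expect the $k$-analytic kind to imply the rigid kind, and regard the latter as possibly weaker \cite[\S4.1]{ct}.

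The later work that we know of also gives sufficient conditions. Separated quotient problems for adic spaces are studied by Warner \cite{warner} and Mikami \cite{mikami}, and quotients by finite groups in the presence of stable affinoid covers by Hansen \cite{hansen} and Zavyalov \cite{zav}. Our purpose is to give conditions that are both necessary and sufficient, with no separation hypothesis.

\subsection{Results}
Define the {\em boundary} of the chart $\RR\rightrightarrows\U$ to be the closed subset $\ZZ\subseteq\U\times\U$ complementary to the largest open set over which $\delta:\RR\to\U\times\U$ is a closed immersion. It is empty exactly when $\X$ is separated, and it equals $\overline{\RR}-\RR$ when $\X$ is locally separated. We view $\ZZ$ as a correspondence on $\U$. For any closed $\CC\subseteq\Y\times\Y$, a {\em fixed point} of $\CC^{\an}$ is a point of this Berkovich space whose two projections are the same point of the topological space $\Y^{\an}$. A fixed point need not lie on the diagonal, because the two maps on residue fields may differ.

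\begin{theorem}\label{A}
For an algebraic space $\X$ locally of finite type over $k$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\X$ is analytifiable in the sense of $k$-analytic spaces.
\item[(ii)] $\ZZ^{\an}$ has no fixed point.
\end{enumerate}
If $|k^\times|\ne\{1\}$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\X$ is analytifiable in the sense of rigid geometry.
\end{enumerate}
\end{theorem}

In characteristic $0$, and so over all $p$-adic fields, the criterion has a finite form that mentions only classical points.

\begin{theorem}\label{B}
Assume that ${\rm char}(k)=0$, that $|k^\times|\neq\{1\}$, and that $\U$ is affine. Then $\X$ is analytifiable if and only if there are $f_1,\dots,f_m\in\OO(\U)$ such that
$$(|f_1(u)|,\dots,|f_m(u)|)\ne(|f_1(u')|,\dots,|f_m(u')|)\quad\text{for all }(u,u')\in\ZZ(k^a).$$
\end{theorem}

Analytifiability is Zariski-local on $\X$, so taking $\U$ affine loses nothing.

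We also determine exactly when a general \'etale equivalence relation has a quotient. For a point $u$ of a $k$-analytic space $U$, let $\wt U_u$ be Temkin's reduction of the germ $(U,u)$. It comes with a local homeomorphism $\lambda$ to the Zariski--Riemann space $\bP_u$ of the graded residue field of $\mathscr{H}(u)$ over $\wt k$.

\begin{theorem}\label{C}
Let $p_1,p_2:R\rightrightarrows U$ be an \'etale equivalence relation of $k$-analytic spaces. The quotient $U/R$ exists if and only if the following hold at every $u\in U$.
\begin{enumerate}
\item[(a)] There is a compact neighborhood $C$ of $u$ such that $p_1^{-1}(C)\cap p_2^{-1}(C)$ is quasi-compact.
\item[(b)] If $r\in R$ satisfies $p_1(r)=p_2(r)=u$, and $\rho\in\wt R_r$ satisfies $\lambda(p_1\rho)=\lambda(p_2\rho)$, then $p_1\rho=p_2\rho$ in $\wt U_u$.
\end{enumerate}
Condition {\rm (b)} is automatic if $U$ is locally separated, for instance if $U$ is good.
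\end{theorem}

Conrad and Temkin found two kinds of counterexample to the existence of $U/R$. In \cite[3.1.1]{ct} only (a) fails, and in \cite[5.1.3]{ct} only (b) fails. Theorem \ref{C} says that there is no third obstruction.

Finally, condition (ii) in Theorem \ref{A} cannot be simplified, even for smooth spaces, because every fixed point problem occurs.

\begin{theorem}\label{D}
Let $\Y$ be an affine scheme of finite type over a field $F$, and let $\CC\subseteq\Y\times\Y$ be a closed subset disjoint from the diagonal. There is a smooth, geometrically irreducible, locally separated algebraic space $\X$ of finite type over $F$ with the following property: for every non-archimedean field $K\supseteq F$, the space $\X_K$ is analytifiable if and only if $\CC_K^{\an}$ has no fixed point.
\end{theorem}

\begin{example}\label{qex}
Let $\CC$ be the graph of $y\mapsto qy$ on $\mathbf{G}_m$, with $q\ne0,1$. If $|q|=1$ then the Gauss point is fixed. If $|q|\ne1$ then $|y|\neq|qy|$ everywhere, so nothing is fixed. Taking $q$ to be a product of primes, we obtain for each non-empty finite set $S$ of primes a smooth algebraic space over $\Q$ that is analytifiable over $\Q_p$ exactly when $p\in S$. In particular, analytifiability depends on the absolute value of the ground field.
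\end{example}

We deduce three statements about this dependence. Analytifiability for all absolute values has a purely algebraic characterization (Corollary \ref{alg}). A space of finite type over $\overline{\Q}$ is analytifiable either over every non-archimedean extension or in only finitely many residue characteristics (Corollary \ref{number}). In characteristic $0$, if $|k^\times|\ne\{1\}$, a space of finite type that becomes analytifiable over some analytic extension of $k$ does so over a finite extension (Corollary \ref{finext}).

\begin{remark}
We note two limits of these results. In positive characteristic we prove only the ``if'' part of Theorem \ref{B}; the other three theorems hold in every characteristic. Also, Theorem \ref{C} concerns maps that are \'etale in Berkovich's sense. We treat rigid-analytic \'etale equivalence relations only when they come from algebraic spaces.
\end{remark}

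\subsection{Strategy of proof}
We build on the separated case proved in \cite{ct}. For Theorem \ref{C} we follow the plan of that paper and reduce to a finite group action; condition (a) is what this reduction needs. The new step is to show that (b) places each orbit in $\wt U_u$ inside a separated open subspace.

In Theorem \ref{A}, the passage from (ii) to (i) is a short compactness argument. The passage to (iii) needs more care, since open subsets of a Berkovich space need not give admissible opens of a rigid space. We glue along semialgebraic open sets, which do.

Theorem \ref{B} would also follow from compactness if $\ZZ^{\an}$ were compact. In general, points that are fixed as far as more and more functions can tell may escape to infinity. Their limit is a fixed point with values in a field of higher rank. We regard it as a solution of $(y,\sigma y)\in\ZZ$ in a valued field with an isometry $\sigma$, and transfer the solution to a field of rank one. The transfer uses the Ax--Kochen--Ershov embedding method for valued difference fields, due to Scanlon, B\'elair--Macintyre--Scanlon \cite{bms} and Azgin--van den Dries \cite{avdd}, which in turn rests on Kaplansky's work \cite{kap}. We give a direct proof of the version that we need.

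\subsection{Overview of paper}
Theorem \ref{C} is proved in \S\ref{quotsec} and Theorem \ref{A} in \S\ref{algsec}. In \S\ref{exsec} we prove Theorem \ref{D} and vary the absolute value. Theorem \ref{B} and the valuation theory behind it occupy \S\ref{isosec}.

\subsection{Conventions}
Non-archimedean fields are complete. Their absolute value may be trivial, except when rigid spaces are involved. We write $k^a$ for an algebraic closure of $k$, and call a point {\em classical} if its residue field is finite over $k$. Compact spaces are Hausdorff. Algebraic spaces are locally of finite type over the ground field and have quasi-compact diagonal.

A {\em quotient} of $R\rightrightarrows U$ is an \'etale surjection $\pi:U\to X$ with $R=U\times_XU$. In the rigid case $\pi$ must also have local \'etale quasi-sections, that is, sections after quasi-compact \'etale surjective base change over the members of an admissible cover of $X$ \cite[2.1.5]{ct}. Both kinds of analytifiability are independent of the chart and Zariski-local \cite[2.2.1, 2.2.4, \S4.1]{ct}. We use the numbering of the arXiv version of \cite{ct}.

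\tableofcontents

\section{\'Etale quotients of $k$-analytic spaces}\label{quotsec}

\subsection{Preliminary considerations}
For a subset $W\subseteq U$ or a morphism $W\to U$, we write $R_W$ for the induced relation on $W$.

A {\em birational space} is a connected, quasi-compact, quasi-separated space $T$ with a local homeomorphism $\lambda:T\to\bP$, where $\bP$ is the space of graded valuation rings containing $\wt k$ in some graded field. It is {\em separated} if $\lambda$ is injective. It is {\em affine} if, in addition, the image consists of all the valuation rings containing a given finite set of homogeneous elements. The space $\bP$ is compact for the constructible topology, in which quasi-compact opens are open and closed \cite[5.3.6]{ct}.

By \cite[4.1, 4.5, 4.8, 5.1]{temkin}, subdomains of a germ $(U,u)$ correspond to quasi-compact opens of $\wt U_u$, compatibly with finite unions, and a germ is separated (resp.\ good) if and only if its reduction is separated (resp.\ affine). An \'etale map $(W,w)\to(U,u)$ has no boundary, so by \cite[5.2]{temkin} it induces a bijection
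\begin{equation}\label{cart}
\wt W_w\simeq\wt U_u\times_{\bP_u}\bP_w.
\end{equation}

We use the following results of Conrad and Temkin.

\begin{theorem}[{\cite[4.2.2, 4.3.2, 5.2.1--5.2.3]{ct}}]\label{CT}
Let $R\rightrightarrows U$ be an \'etale equivalence relation and let $G$ be a finite group.
\begin{enumerate}
\item If $R\to U\times U$ is a closed immersion then $U/R$ exists and is separated. It is good, or strictly $k$-analytic, whenever $U$ is.
\item If each point of $U$ is in the image of an \'etale map $W\to U$ for which $W/R_W$ exists, then $U/R$ exists.
\item Let $G$ act freely on a Hausdorff $k$-analytic space $W$. If each germ $(W,w)$ is covered by finitely many good subgerms that are stable under the stabilizer $G_w$, then $W/G$ exists.
\item If $G$ acts on a separated birational space then each orbit lies in an affine open subspace.
\end{enumerate}
\end{theorem}

\subsection{Reduction to group quotients}

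\begin{lemma}\label{group}
If condition {\rm (a)} holds at $u$, then there is an \'etale map $q:W\to U$ with $W$ Hausdorff and $u\in q(W)$, such that $R_W$ is induced by a free action of a finite group.
\end{lemma}

\begin{proof}
Replace $U$ with the interior of the neighborhood in (a). Then $U$ is Hausdorff, and so is $R$, since it injects into $U\times U$. Moreover $R_C$ is compact for every compact $C\subseteq U$. The set $S=R_{\{u\}}$ is compact and lies in a discrete fiber of $p_1$, so it is finite.

\'Etale maps are finite locally on the source and target. Hence there are open neighborhoods $O$ of $S$ and $V_0$ of $u$ such that $p_1:O\to V_0$ is finite \'etale of constant degree $d$ and $O\cap p_1^{-1}(u)=S$. As $C$ runs over the compact neighborhoods of $u$, the compact sets $R_C$ have intersection $S$, so one of them lies in $O$. Thus $u$ has an open neighborhood $V_1\subseteq V_0$ with $R_{V_1}\subseteq O$.

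For $v\in V_1$, let $n(v)$ be the number of geometric points in the fiber of $p_1:R_{V_1}\to V_1$ over $v$. This is the size of an equivalence class of geometric points of $V_1$, so $n$ is $R_{V_1}$-invariant. We have $n(v)\le d$, with equality exactly when $v$ lies outside $p_1(O-p_2^{-1}(V_1))$. That set is closed in $V_0$ and does not contain $u$. So $V=\{n=d\}$ is an $R_{V_1}$-stable open neighborhood of $u$, and $R_V=O\cap p_1^{-1}(V)$ is finite \'etale of degree $d$ over $V$.

Let $W$ classify $d$-tuples $(v_1,\dots,v_d)$ of equivalent points of $V$ that are pairwise distinct at every geometric point. It is open and closed in the $(d-1)$-fold fiber power of $p_1:R_V\to V$, and $q=v_1:W\to V$ is a finite \'etale surjection. The symmetric group $S_d$ acts freely on $W$. Two tuples with equivalent first entries trivialize the same \'etale cover of degree $d$, so they differ by a unique locally constant permutation. Hence $R_W=S_d\times W$.
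\end{proof}

\subsection{Non-separated birational spaces}

\begin{lemma}\label{bir}
Let a finite group $G$ act on a birational space $\lambda:T\to\bP$. Assume that $g\xi=\xi$ whenever $g\in G$ and $\xi\in T$ satisfy $\lambda(g\xi)=\lambda(\xi)$. Then $T$ is covered by finitely many $G$-stable affine open subspaces.
\end{lemma}

\begin{proof}
Fix $\xi\in T$, and let $S$ be the set of generizations of points of the orbit $G\xi$. We claim that $\lambda$ is injective on $S$. Let $y$ and $y'$ be generizations of $g\xi$ and $g'\xi$ with $\lambda(y)=\lambda(y')$, and put $h=g{g'}^{-1}$. Both $y$ and $hy'$ are generizations of $g\xi$. So the graded valuation rings $\lambda(y)$ and $\lambda(hy')=h\lambda(y)$ both contain $\lambda(g\xi)$, and therefore one contains the other. As $h$ has finite order, they are equal. A local homeomorphism is injective on the generizations of a point, so $hy'=y$. Now $\lambda(hy')=\lambda(y')$, and the hypothesis gives $y'=hy'=y$.

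Next we pass from $S$ to a neighborhood. Cover $T$ by finitely many quasi-compact opens $T_i$ on which $\lambda$ is injective. For a quasi-compact open $N\supseteq G\xi$, put
$$B_{ij}(N)=\big(\lambda(N\cap T_i)\cap\lambda(N\cap T_j)\big)-\lambda(T_i\cap T_j).$$
These sets are closed in the constructible topology, and they are all empty if and only if $\lambda|_N$ is injective. A point lying in $B_{ij}(N)$ for every $N$ would have distinct preimages in $T_i$ and $T_j$, both belonging to $\bigcap N=S$. The claim rules this out. By compactness, $\lambda|_N$ is injective for some $N$.

Thus $\bigcap_g gN$ is a $G$-stable separated birational space containing $G\xi$. By Theorem \ref{CT}(4) it contains an affine neighborhood of $G\xi$. The intersection of the translates of that neighborhood is $G$-stable, and it is affine because it is formed in a separated space. Finitely many such sets cover the quasi-compact space $T$.
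\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\pi:U\to X$ is a quotient. Choose a compact neighborhood $C$ of $u$ that maps into a Hausdorff open subset of $X$. Then the topological fiber product $C\times_{|X|}C$ is compact, and $R_C$ is its preimage under the proper map $|U\times_XU|\to|U|\times_{|X|}|U|$. This proves (a). In (b), the points $p_1\rho$ and $p_2\rho$ have the same image in $\wt X_{\pi(u)}$ and the same image in $\bP_u$, so they are equal by (\ref{cart}).

Conversely, assume (a) and (b) at all points. By Theorem \ref{CT}(2) it suffices to construct $W/G$, where $q:W\to U$ and the group $G$ are as in Lemma \ref{group}. Let $w\in W$, $g\in G_w$ and $\xi\in\wt W_w$ satisfy $\lambda(g\xi)=\lambda(\xi)$. The map $(q,q\circ g)$ factors through $R$. Applying (b) at $q(w)$ to the images of $w$ and $\xi$ under this map gives $q(\xi)=q(g\xi)$. Hence $g\xi=\xi$ by (\ref{cart}). Lemma \ref{bir} now covers $(W,w)$ by finitely many good $G_w$-stable subgerms, and Theorem \ref{CT}(3) applies.

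If $U$ is locally separated then $\lambda$ is injective on each $\wt U_u$, so (b) holds.
\end{proof}

\section{Analytification of algebraic spaces}\label{algsec}

In this section $\RR\rightrightarrows\U$ is an \'etale chart for $\X$ with boundary $\ZZ$, and $R\rightrightarrows U$ is the associated relation of $k$-analytic spaces.

\subsection{The fixed point criterion}
Suppose that $\U$ is affine. The map $\delta$ is a monomorphism of finite type. By Zariski's Main Theorem, $\RR$ is therefore a dense open subscheme of a scheme $\RR'$ that is finite over $\U\times\U$. Since finite monomorphisms are closed immersions, $\ZZ$ is the image of $\RR'-\RR$. The same description holds over any affine open of $\U\times\U$ for a general chart. It shows that the formation of $\ZZ$ commutes with extension of the ground field.

\begin{lemma}\label{detect}
Let $\U$ be affine. Let $D$ be an affinoid domain in $U\times U$, or an admissible affinoid open in $\U^{\rig}\times\U^{\rig}$. If the analytification of $\delta$ is a closed immersion over $D$, then the image of $\Spec\OO(D)\to\U\times\U$ is disjoint from $\ZZ$.
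\end{lemma}

\begin{proof}
Let $B=\OO(D)\otimes_{\OO(\U\times\U)}\OO(\RR')$. This is the algebra of the preimage $D'$ of $D$ in the analytification of $\RR'$. It is flat over $\OO(\RR')$, because analytification and inclusions of affinoid domains are flat. So the preimage $N\subseteq\Spec B$ of $\RR$ is open and dense.

The corresponding Zariski-open subspace of $D'$ is $\delta^{-1}(D)$. It is finite over $D$, hence finite over $D'$, hence Zariski-closed in $D'$. It follows that $N$ is closed: in the $k$-analytic case $D'\to\Spec B$ is surjective, and in the rigid case $B$ is Jacobson. Thus $N=\Spec B$, which is the assertion.
\end{proof}

\begin{proof}[Proof that each of {\rm (i)} and {\rm (iii)} implies {\rm (ii)} in Theorem \ref{A}]
Let $\pi$ be the quotient map onto the analytification $X$, and let $u\in U$. Choose an affine open $\U'\subseteq\U$ with $u\in{\U'}^{\an}$. We claim that there is an affinoid domain $D\subseteq{\U'}^{\an}$ containing $u$ that $\pi$ carries into an affinoid $X'\subseteq X$.

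In case (i), take an affinoid domain $X'$ containing $\pi(u)$, and take $D$ inside the analytic domain $\pi^{-1}(X')$. In case (iii), start with a strictly affinoid domain $D_1\subseteq{\U'}^{\an}$ containing $u$. An admissible affinoid cover of $X$ pulls back to an admissible cover of the rigid space underlying $D_1$, which has a finite affinoid refinement. The Berkovich spectra of its members cover $D_1$, and we let $D$ be one that contains $u$.

In the relevant category, $\delta^{-1}(D\times D)=D\times_XD=D\times_{X'}D$, and this maps to $D\times D$ by a closed immersion. By Lemma \ref{detect}, applied to $\U'$, the set $\ZZ^{\an}$ is disjoint from the Berkovich space $D\times D$. But $D\times D$ contains every point of $U\times U$ whose projections both equal $u$.
\end{proof}

\begin{proof}[Proof that {\rm (ii)} implies {\rm (i)}]
Fix $u\in U$, and let $D$ run over its affinoid neighborhoods inside the analytification of an affine open of $\U$. The sets $\ZZ^{\an}\cap(D\times D)$ form a directed family of compact sets. Their intersection consists of the fixed points over $u$, so it is empty, and hence one of the sets is empty. Therefore $R_V\to V\times V$ is a closed immersion for every sufficiently small open neighborhood $V$ of $u$. Now apply Theorem \ref{CT}(1) and (2).
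\end{proof}

\subsection{Passage to rigid spaces}
Assume that $|k^\times|\ne\{1\}$. Let $Y$ be either a strictly affinoid space or the analytification of an affine $k$-scheme of finite type. A subset of $Y$ is {\em semialgebraic} if it is a finite Boolean combination of sets $\{|f|\le|g|\}$, with $f$ and $g$ in the affinoid algebra or the affine coordinate ring respectively. The open semialgebraic sets form a basis of the topology. Morphisms of affine schemes carry semialgebraic sets to semialgebraic sets, by Robinson's quantifier elimination for algebraically closed nontrivially valued fields \cite{rob}; this use of it is due to Ducros \cite{ducros}. The next lemma is well known.

\begin{lemma}\label{classical}
A non-empty semialgebraic set contains a classical point.
\end{lemma}

\begin{proof}
We may assume that $Y$ is strictly affinoid and that the set is defined by finitely many inequalities $|f|\le|g|$ or $|f|<|g|$. Choose a point $x$ in it, and replace $Y$ with the reduced Zariski closure of $x$. The inequalities with $g(x)=0$ then hold identically. For each of the others, impose a further condition $|g|\ge|\varepsilon|$ that holds at $x$, with $\varepsilon\in k^\times$. Replace each strict inequality with a condition $|f|^N\le|cg^N|$ that holds at $x$, where $c\in k$ and $0<|c|<1$. This defines a non-empty strictly affinoid domain inside the given set, and such a domain has a classical point.
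\end{proof}

Call an open subset $O$ of a good strictly $k$-analytic space $Y$ {\em admissible} if every morphism $D\to Y$ from a strictly affinoid space that carries the classical points into $O$ has its whole image in $O$. This property is stable under preimages and finite intersections. For Hausdorff $Y$, let $Y_0$ be the associated rigid space \cite[\S1.6]{ber}. Admissibility of subsets and covers of $Y_0$ is tested on strictly affinoid domains, and the functor $Y\mapsto Y_0$ commutes with fiber products.

\begin{lemma}\label{adm}
Let $O\subseteq Y$ be open.
\begin{enumerate}
\item If $O$ is semialgebraic then it is admissible.
\item If $O$ has admissible preimage under an \'etale surjection $Y'\to Y$, then it is admissible.
\item If $Y$ is Hausdorff and $O$ is admissible then $O_0$ is an admissible open subspace of $Y_0$. A cover of $Y$ by admissible opens gives an admissible cover of $Y_0$.
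\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\to Y$ carry the classical points into $O$. For (1), apply Lemma \ref{classical} to the preimage of $Y-O$ in $D$. For (2), lift a given point of $D$ to $D\times_YY'$ and choose a strictly affinoid neighborhood $D'$ of the lift. The classical points of $D'$ map into $O$, so all of $D'$ does.

For (3) we may assume that $Y$ is affinoid. The set $O$ is covered by the interiors of the strictly affinoid domains that it contains. If $D_0\to Y_0$ lands in $O_0$, then the compact image of $D$ lies in $O$, and so in finitely many of those domains. By the definition of the strong topology \cite[9.1.4/2]{bgr}, this says that $O_0$ is admissible and is admissibly covered by those domains. The same compactness argument applies to covers.
\end{proof}

\begin{proof}[Proof that {\rm (i)} implies {\rm (iii)}]
Both conditions are Zariski-local and independent of the chart, so we may take $\U$ affine. Then $\RR$ is separated and is a finite union of affine schemes. Let $\pi:U\to X$ be the $k$-analytic quotient.

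We know that (ii) holds. So $U$ is covered by open semialgebraic sets $V_j$ for which $R_{V_j}\to V_j\times V_j$ is a closed immersion. By Theorem \ref{CT}(1), the open subspaces $X_j=\pi(V_j)=V_j/R_{V_j}$ are separated, good and strictly $k$-analytic. The open set
$$U_j=\pi^{-1}(X_j)=p_1(p_2^{-1}(V_j))$$
is semialgebraic. By Lemma \ref{adm}(1) and (2), $X_j$ is admissible in $X$. By Lemma \ref{adm}(3), $(X_i\cap X_j)_0$ is an admissible open subspace of both $(X_i)_0$ and $(X_j)_0$. We can therefore glue \cite[9.3.2/1]{bgr} to obtain a rigid space $X_0$ that is admissibly covered by the $(X_j)_0$.

The $(U_j)_0$ form an admissible cover of $U_0=\U^{\rig}$. So the maps $(U_j)_0\to(X_j)_0$ glue to an \'etale surjection $\pi_0:\U^{\rig}\to X_0$. The identity $\RR^{\rig}=\U^{\rig}\times_{X_0}\U^{\rig}$ can be checked over each $(X_j)_0$, where it follows from $R_{U_j}=U_j\times_{X_j}U_j$.

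It remains to find quasi-sections. Let $D\subseteq X_j$ be a strictly affinoid domain. The map $\pi^{-1}(D)\to D$ is open and $D$ is compact, so finitely many strictly affinoid domains in $\pi^{-1}(D)$ have images that cover $D$. Their disjoint union gives a quasi-compact \'etale surjection of rigid spaces onto $D_0$, over which $\pi_0$ has a section. This completes the proof of Theorem \ref{A}.
\end{proof}

\section{Examples and change of absolute value}\label{exsec}

\subsection{Smooth spaces with a prescribed fixed point problem}

\begin{proof}[Proof of Theorem \ref{D}]
Choose a closed embedding $\Y\subseteq\A^n$. Replace $\CC$ with the union of $\CC$ and its transpose; this does not affect the existence of fixed points. Let $f=(f_1,\dots,f_m)$ be equations for $\CC$ in $\A^n\times\A^n$. On
$$P=\A^n\times\A^n\times\A^m\times\A^m\times\mathbf{G}_m$$
consider the involution $\iota(y,y',s,s',t)=(y',y,s',s,t)$. The map
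$$h(y,y',s,s',t)=\big(y,\ ty',\ s+t^{-1}f(y,y'),\ s',\ t\big)$$
identifies $P$ with the open set $\{t\ne0\}$ in $\A=\A^{2n+2m+1}$. Put $g=h\iota h^{-1}$, and write $(a_1,a_2,a_3,a_4,t)$ for the coordinates on $\A$.

The fixed locus $\Phi$ of $g$ satisfies $t(a_3-a_4)=f(a_1,a_1)$. Since $\CC$ misses the diagonal, these equations have no solution with $t=0$. So $\Phi$ is closed in $\A$. Let $\U=\A-\Phi$, and let $\Gamma\subseteq\U\times\U$ be the graph of the free involution $g$ of $\U\cap\{t\ne0\}$. Then $\RR=\Delta_{\U}\sqcup\Gamma$ is an \'etale equivalence relation, and $\X=\U/\RR$ is smooth and geometrically irreducible.

Points $((a,t),(a',t'))$ of $\Gamma$ satisfy
$$t=t',\qquad t(a_3-a'_4)=f(a_1,a'_1),$$
and $\Gamma$ is closed where $t\neq0$. Hence on $\overline\Gamma-\Gamma$ we have $t=0$ and $(a_1,a_1')\in\CC$. In particular $\overline\Gamma$ is disjoint from $\Delta_{\U}$. Thus $\X$ is locally separated, $\ZZ=\overline\Gamma-\Gamma$, and $a_1\times a_1$ maps $\ZZ$ into $\CC$.

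Conversely, let $(y,y')$ be a geometric point of $\CC$. Then $f(y,y')=f(y',y)=0$ and $y\neq y'$, so
$$\big((y,ty',0,0,t),\,(y',ty,0,0,t)\big)\in\Gamma\quad\text{for all }t\ne0.$$
Setting $t=0$ shows that $j\times j$ maps $\CC$ into $\ZZ$, where $j(y)=(y,0,0,0,0)$.

Both $a_1\times a_1$ and $j\times j$ carry fixed points to fixed points. So $\ZZ_K^{\an}$ has a fixed point if and only if $\CC_K^{\an}$ does, and Theorem \ref{A} concludes the proof.
\end{proof}

\subsection{Analytifiability for all absolute values}

\begin{corollary}\label{alg}
For an algebraic space $\X$ over an abstract field $F$, the following are equivalent.
\begin{enumerate}
\item $\X_K$ is analytifiable for every non-archimedean field $K\supseteq F$.
\item $\X$ is analytifiable for the trivial absolute value on $F$.
\item No point $z$ of the scheme $\ZZ$ satisfies $p_1(z)=p_2(z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
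Clearly (1) implies (2). If $p_1(z)=p_2(z)$ then the trivial absolute value on the residue field of $z$ is a fixed point, so (2) implies (3). A fixed point of $\ZZ_K^{\an}$ maps to a point of $\ZZ$ with equal projections, so (3) implies (1).
\end{proof}

The next corollary shows that the set of primes in Example \ref{qex} had to be finite, once the constants are algebraically closed.

\begin{corollary}\label{number}
Let $\X$ be of finite type over $\overline{\Q}$, and suppose that the conditions of Corollary \ref{alg} fail. Then there is an integer $N\ge1$ such that $\X_K$ is not analytifiable for any non-archimedean $K\supseteq\overline{\Q}$ in which $|N|=1$.
\end{corollary}

\begin{proof}
Take $\U$ affine and choose $z\in\ZZ$ with $p_1(z)=p_2(z)$. The closure of $z$ has two dominant maps to the closure of $p_1(z)$. Spread these out to maps $A\rightrightarrows B$ of finitely generated algebras over $\Lambda=\OO_F[1/N]$, for a number field $F$. After replacing $N$ with a multiple, we may assume that $A$ and $B$ are free $\Lambda$-modules with geometrically integral fibers, and that both maps are injective on all fibers \cite[6.9.2, 9.6.1, 9.7.7]{ega}.

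If $|N|=1$ then $\Lambda$ lies in the valuation ring of $K$. Give $A\otimes_\Lambda K$ and $B\otimes_\Lambda K$ the supremum norms with respect to $\Lambda$-bases. These norms are multiplicative, since the reductions are domains. Both maps are isometric, since their reductions are injective. So the norm on $B\otimes_\Lambda K$ is a fixed point of $\ZZ_K^{\an}$.
\end{proof}

\section{Valued fields with an isometry}\label{isosec}

In this section valuations have arbitrary rank and are written multiplicatively. An {\em isometric field} is a valued field $M$ with an automorphism $\sigma$ such that $|\sigma x|=|x|$ for all $x$. A subfield $E$ is {\em stable} if $\sigma E=E$. We call $a\in M$ a {\em $\sigma$-root} of $G\in M[X_0,\dots,X_n]$ if $G(a,\sigma a,\dots,\sigma^na)=0$.

\subsection{Construction of extensions}\label{extsec}
The extensions of a valuation to an algebraic closure are conjugate. Hence an isometric isomorphism of valued fields extends to their algebraic closures. We use this without further comment.

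\begin{lemma}\label{partial}
Let $L$ be a valued field with values in a divisible group $\Gamma$. Any isomorphism $\tau$ between subfields of $L$ that satisfies $|\tau x|=|x|$ extends to an isometric automorphism of a $\Gamma$-valued extension of $L$.
\end{lemma}

\begin{proof}
It suffices to show that an isometric embedding $\tau:F\to N$ of $\Gamma$-valued fields extends to a given $\Gamma$-valued $F'\supseteq F$ after enlarging $N$. One then applies this alternately to $\tau$ and $\tau^{-1}$ and takes the union.

By transfinite induction we may assume that $F$ is algebraically closed and $F'=F(x)$. We need an element $x'$ with $|x'-\tau a|=|x-a|$ for all $a\in F$. If $|x-a|$ attains a minimum at $a_0$, take $N(x')$ with the Gauss valuation of center $\tau a_0$ and radius $|x-a_0|$. Otherwise take $x'$ in a spherically complete immediate extension of $N$, lying in all the nested balls with center $\tau a$ and radius $|x-a|$.
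\end{proof}

We record some facts about a nonzero polynomial $G$ in several variables over an algebraically closed valued field $E$. Let $P$ be a closed ball for the supremum norm, with center $c$ and radius in $|E^\times|$. After rescaling $P$ to the unit ball and normalizing $G$, we get a nonzero reduction $\wt G$. Every zero of $\wt G$ lifts to a zero of $G$, as one sees by restricting to a line on which $\wt G$ does not vanish identically. So if $G$ has no zero in $P$ then $\wt G$ is constant, and
\begin{equation}\label{const}
|G(x)-G(c)|<|G(c)|
\end{equation}
for every point $x$ of $P$ over every valued extension of $E$. It also follows that if $G(c+X)=\sum G_jX^j$ is non-constant, then the distance from $c$ to the zero set of $G$ is attained. It equals the minimum of $|G_0/G_j|^{1/|j|}$ over the $j\ne0$ with $G_j\neq0$.

Now let $E$ be an algebraically closed isometric field, and let $\BB$ be a chain of closed balls in $E$ with empty intersection. A tuple $(x_i)$ in a valued extension {\em follows} $\BB$ if $x_i$ lies in the ball $\sigma^iB$ for all $i$ and all $B\in\BB$. A nonzero $G\in E[X_0,\dots,X_n]$ is {\em persistent} if it has a zero in $B\times\sigma B\times\dots\times\sigma^nB$ for every $B\in\BB$. No polynomial in $X_0$ alone is persistent. From (\ref{const}) we obtain:

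\begin{itemize}
\item[$(*)$] If $G\ne0$ is not persistent, then $|G(x)|$ is nonzero and is the same for all tuples $x$ that follow $\BB$. If no polynomial in $X_0,\dots,X_{n-1}$ is persistent, then any $(x_0,\dots,x_{n-1})$ that follows $\BB$ is algebraically independent over $E$, and it generates an immediate extension whose valuation depends only on $\BB$.
\end{itemize}

\begin{definition}
An isometric field $M$ is {\em rich} if it is algebraically closed, the homomorphism $M^\times\to|M^\times|$ has a multiplicative section whose values are fixed by $\sigma$, and the following holds.
\begin{itemize}
\item[(H)] For every $G\in M[X_0,\dots,X_n]$, every zero $z\in M^{n+1}$ of $G$ and every $a\in M$, there is a $\sigma$-root $b$ of $G$ with $|b-a|\le\max_i|z_i-\sigma^ia|$.
\end{itemize}
\end{definition}

Richness is a first-order property once the section is named. It is also preserved when the valuation is coarsened by a convex subgroup $\Delta$. Indeed, the inequality in (H) persists, and $|M^\times|\to|M^\times|/\Delta$ splits because $\Delta$ is divisible.

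\begin{lemma}\label{rich}
An isometric field $M$ with values in a divisible group $\Gamma$ has a rich extension with value group $\Gamma$.
\end{lemma}

\begin{proof}
{\em Step 1: the section.} Give the group algebra $M[\Gamma]$ the valuation $|\sum a_\gamma t^\gamma|=\max|a_\gamma|\gamma$, and let $\sigma$ fix each $t^\gamma$. Replace $M$ with the algebraic closure of its fraction field. The later steps do not change the value group.

{\em Step 2: the residue field.} We arrange that every non-constant polynomial $\wt G$ over the residue field has a $\sigma$-root there. By iteration it suffices to produce a $\sigma$-root of one such $\wt G$ in the residue field of an extension. Passing to a factor and shifting indices, we may assume that $\wt G$ is irreducible and involves both $X_0$ and $X_n$. The case $n=0$ is trivial.

Lift $\wt G$ to $G$. Adjoin $x_0,\dots,x_{n-1}$ with the Gauss valuation, and in the algebraic closure choose $x_n$ with $|x_n|\le1$ and $G(x_0,\dots,x_n)=0$. The reduction of $(x_0,\dots,x_n)$ is a generic zero of $\wt G$. As $\wt G$ involves $X_0$, the reductions of $x_1,\dots,x_n$ are algebraically independent. So $x_i\mapsto x_{i+1}$ extends $\sigma$ to an isometry
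\begin{equation}\label{shift}
M(x_0,\dots,x_{n-1})\simeq M(x_1,\dots,x_n).
\end{equation}
These two fields have the same algebraic closure, to which $\sigma$ extends. The reduction of $x_0$ is the required $\sigma$-root.

{\em Step 3: spherical completeness.} By Krull's bound on the cardinality of immediate extensions, we may replace $M$ with a maximal immediate isometric extension. We claim that it is spherically complete. Suppose that $\BB$ is a chain of closed balls with empty intersection.

If no polynomial is persistent, choose $(x_i)_{i\in\Z}$ following $\BB$ in an ultrapower of $M$. Apply $(*)$ to the chains $\sigma^j\BB$. It shows that the $x_i$ generate an immediate extension, on which $x_i\mapsto x_{i+1}$ extends $\sigma$ isometrically.

Otherwise, take a persistent $G\in M[X_0,\dots,X_n]$ with $n$ minimal, so that $n\ge1$. In an ultrapower choose a zero $(x_0,\dots,x_n)$ of $G$ that follows $\BB$. Applying $(*)$ to $\BB$ and $\sigma\BB$ again gives an isometry (\ref{shift}). The two fields have a common algebraic closure, which is immediate over the algebraically closed field $M$, and $\sigma$ extends to it.

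In both cases $x_0\notin M$, contrary to maximality.

{\em Step 4: property {\rm (H)}.} We may assume that $G$ is non-constant. Let $d(a)$ be the distance from $(a,\dots,\sigma^na)$ to the zero set of $G$, and let $B_a$ be the closed ball with center $a$ and radius $d(a)$. Since $\sigma$ is an isometry, $a'\in B_a$ implies $B_{a'}\subseteq B_a$. By Step 3 and Zorn's lemma, $B_a$ contains a minimal ball of the form $B_b$.

Suppose that $d(b)\ne0$, and choose a $\sigma$-fixed $t$ with $|t|=d(b)$. The normalized reduction of $G(b+tX_0,\dots,\sigma^nb+tX_n)$ is non-constant. By Step 2 it has a $\sigma$-root, which is the reduction of some $x\in M$. Since zeros of the reduction lift, $d(b+tx)<d(b)$. As $b+tx\in B_b$, this contradicts minimality. So $b$ is a $\sigma$-root of $G$ in $B_a$.
\end{proof}

\subsection{Reduction to rank one}

\begin{lemma}\label{lift}
In a rich field $M$, every trivially valued stable subfield is contained in one that maps isomorphically onto the residue field.
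\end{lemma}

\begin{proof}
Enlarge the given subfield to a maximal trivially valued stable subfield $E$. It is algebraically closed. Suppose that $|a|\le1$ and that the reduction $\wt a$ is not in $E$. If the $\sigma^i\wt a$ are algebraically independent over $E$, then $E(\sigma^ia:i\in\Z)$ is trivially valued, a contradiction.

Otherwise, let $n\geq1$ be minimal such that $\wt a$ is a $\sigma$-root of a nonzero $G\in E[X_0,\dots,X_n]$. Lift $(\wt a,\dots,\sigma^n\wt a)$ to a zero of $G$ and apply (H). This lets us assume that $a$ itself is a $\sigma$-root of $G$. The algebraic closure of $E(a,\dots,\sigma^{n-1}a)$ is trivially valued and contains $\sigma^na$. It is therefore stable, by comparison of transcendence degrees. This is again a contradiction.
\end{proof}

The following is a variant of the embedding theorems in \cite{bms} and \cite{avdd}. It is the only step that needs characteristic $0$.

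\begin{lemma}\label{embed}
Let $M$ and $\Omega$ be rich fields of residue characteristic $0$. Assume that $\Omega$ is nontrivially valued and $\kappa$-saturated, where $\kappa>{\rm card}(M)$. Let $E_0\subseteq M$ be a stable subfield that maps isomorphically onto the residue field. Then any $\sigma$-equivariant isomorphism from $E_0$ onto a trivially valued subfield of $\Omega$ extends to a $\sigma$-equivariant embedding $M\to\Omega$.
\end{lemma}

\begin{proof}
The value group of $\Omega$ is nontrivial, divisible and $\kappa$-saturated, so $|M^\times|$ embeds into it. Let $s$ and $s'$ be the $\sigma$-fixed sections for $M$ and $\Omega$. Then $s(\gamma)\mapsto s'(\gamma)$ extends the given map to an equivariant embedding of valued fields $E_1=E_0(s(|M^\times|))\to\Omega$.

Every field $F$ between $E_1$ and $M$ has a divisible value group and an algebraically closed residue field of characteristic $0$. By Ostrowski's theorem, its henselization is its algebraic closure $F^a$. Hence an embedding of valued fields $F\to\Omega$ extends {\em uniquely} to $F^a$. If $F$ is stable and the embedding is equivariant, uniqueness shows that the extension is equivariant too.

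Choose a maximal stable subfield $E\supseteq E_1$ with an equivariant embedding of valued fields into $\Omega$ that extends ours, and identify $E$ with its image. By the last paragraph, $E$ is algebraically closed. Suppose that $a\in M-E$. As $M/E$ is immediate, the balls with center $e\in E$ and radius $|a-e|$ form a chain $\BB$ with empty intersection in $E$. By saturation, they have a common point $a'\in\Omega$.

If no polynomial is persistent, then by $(*)$ the rule $\sigma^ia\mapsto\sigma^ia'$ extends the embedding to $E(\sigma^ia:i\in\Z)$. This contradicts maximality.

Otherwise, choose a persistent $G\in E[X_0,\dots,X_n]$ with $n$ minimal and then with $\deg_{X_n}G$ minimal. The distance from $(a,\dots,\sigma^na)$ to the zero set of $G$ is attained, and it is at most the radius of each ball in $\BB$. By (H), $G$ has a $\sigma$-root $b\in M$ lying in all these balls. Likewise it has such a $\sigma$-root $b'\in\Omega$.

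Let $c$ be the leading coefficient of $G$ in $X_n$. For any $H\in E[X_0,\dots,X_n]$ we can write $c^mH=QG+H_1$ with $\deg_{X_n}H_1<\deg_{X_n}G$. Here $c$ is not persistent, and $H_1$ is zero or not persistent. By $(*)$,
$$|H(b,\dots,\sigma^nb)|=|H(b',\dots,\sigma^nb')|.$$
So $\sigma^ib\mapsto\sigma^ib'$, for $0\le i\le n$, defines an embedding of valued fields $\phi:E(b,\dots,\sigma^nb)\to\Omega$.

Put $F=E(b,\dots,\sigma^{n-1}b)$. Then $F^a$ contains $\sigma^nb$ and is stable. Extend $\phi$ to $F^a$. The embeddings $\phi\sigma$ and $\sigma\phi$ agree on $F$, so they agree on $F^a$. Since $b\notin E$, this again contradicts maximality. Thus $E=M$.
\end{proof}

\begin{theorem}\label{transfer}
Assume that ${\rm char}(k)=0$ and $|k^\times|\ne\{1\}$, and let $\sigma$ act trivially on $k$. If a finite system of polynomial equations over $k$ in $(y,\sigma y)$ has a solution in some isometric extension $M$ of $k$, then it has one in an isometric extension of $k$ with real values.
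\end{theorem}

\begin{proof}
By Lemma \ref{rich} we may assume that $M$ is rich. Let $\Delta$ be the convex hull of $|k^\times|$ in $|M^\times|$, and let $\|\cdot\|$ be the coarsened valuation with values in $|M^\times|/\Delta$. It is trivial on $k$, so it has residue characteristic $0$, whatever the residue characteristic of $k$. By Lemma \ref{lift}, there is a stable subfield $E_0\supseteq k$ that maps isomorphically onto the residue field of $\|\cdot\|$.

We have $|E_0^\times|\subseteq\Delta$. Fix $\varpi\in k$ with $0<|\varpi|<1$. The map
$$\gamma\mapsto\inf\{|\varpi|^q:q\in\Q,\ \gamma\le|\varpi|^q\}$$
is a non-decreasing homomorphism $\Delta\to\R_{>0}$ that is the identity on $|k^\times|$. It makes $E_0$ into a real-valued isometric extension of $k$. Let $\Omega_0$ be a rich extension of $E_0$ with value group $\R_{>0}$.

Take a non-principal ultrapower of $\Omega_0$ over a countable set, and coarsen its valuation by the convex hull of $\R_{>0}$. The result is a rich field whose valuation is nontrivial but is trivial on $\Omega_0$. Let $\Omega$ be a sufficiently saturated elementary extension of it. By Lemma \ref{embed}, applied to $(M,\|\cdot\|)$, the inclusion $E_0\subseteq\Omega_0$ extends to an equivariant embedding $M\to\Omega$. So the system has a solution in $\Omega$. As a field with an automorphism, $\Omega$ is an elementary extension of $\Omega_0$. Hence the system has a solution in $\Omega_0$.
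\end{proof}

\subsection{The finite criterion}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $f_1,\dots,f_m$ are as in the statement. The subset of $\ZZ^{\an}$ where $|p_1^*f_i|=|p_2^*f_i|$ for all $i$ is semialgebraic and has no classical point. By Lemma \ref{classical} it is empty. It contains every fixed point, so $\X$ is analytifiable by Theorem \ref{A}. This direction holds in any characteristic.

Conversely, suppose that no such functions exist. Then for each finite $S\subseteq\OO(\U)$ there is $(u_S,u'_S)\in\ZZ(k^a)$ with $|f(u_S)|=|f(u'_S)|$ for all $f\in S$. Choose an ultrafilter on the set of all such $S$ that contains $\{S:f\in S\}$ for each $f$. In the corresponding ultrapower $L$ of $k^a$ we obtain $(u,u')\in\ZZ(L)$ with
$$|f(u)|=|f(u')|\quad\text{for all }f\in\OO(\U).$$
So $f(u)\mapsto f(u')$ is an isometric $k$-isomorphism between the subfields $k(u)$ and $k(u')$ of $L$. By Lemma \ref{partial} there is an isometric extension $M$ of $k$ with $(u,\sigma u)\in\ZZ(M)$.

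By Theorem \ref{transfer} there are a real-valued isometric extension $\Omega_0$ of $k$ and a point $y\in\U(\Omega_0)$ with $(y,\sigma y)\in\ZZ(\Omega_0)$. For every $f\in\OO(\U)$ we have $|f(\sigma y)|=|\sigma(f(y))|=|f(y)|$. Thus $(y,\sigma y)$ defines a fixed point of $\ZZ^{\an}$, and $\X$ is not analytifiable by Theorem \ref{A}.
\end{proof}

\begin{corollary}\label{finext}
Assume that ${\rm char}(k)=0$ and $|k^\times|\ne\{1\}$, and let $\X$ be of finite type over $k$. If $\X_K$ is analytifiable for some analytic extension $K/k$, then $\X_{k'}$ is analytifiable for some finite extension $k'/k$.
\end{corollary}

\begin{proof}
Take $\U$ affine. Theorem \ref{B} over $K$ gives functions $f_i=\sum_jc_{ij}a_j$ with $a_j\in\OO(\U)$ and $c_{ij}\in K$. The existence of coefficients $c_{ij}$ for which these functions satisfy the condition of that theorem is a first-order statement about the valued field $K^a$, with parameters in $k$. By quantifier elimination it also holds in $k^a$. Let $k'$ be generated over $k$ by such coefficients in $k^a$, and apply Theorem \ref{B} over $k'$.
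\end{proof}

\end{document}
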